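\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Sub{\mathrm{Sub}}
\def\lin{\mathrm{lin}}
\def\alt{\mathrm{alt}}
\def\sym{\mathrm{sym}}
\def\her{\mathrm{her}}
\def\Forms{\mathcal{F}}
\def\A{\mathcal{A}}

\begin{document}

\title[Invariant random subgroups of $\mathrm{GLB}$]{Invariant random subgroups of the group of infinite almost triangular matrices over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be odd and let $G=\mathrm{GLB}$ be the locally compact group of invertible infinite matrices over $\F_q$ with finitely many non-zero entries below the diagonal. Theorem \ref{CT-irr} shows that an irreducible ergodic invariant random subgroup of $G$ is either $G$ itself or a group of similitudes of a Haar random alternating, symmetric or Hermitian form. Theorem \ref{CT} classifies, by a countable set of explicit parameters, all ergodic invariant random subgroups that are not residually finite. The residually finite ones form a continuum, which encodes every subgroup of a direct sum of finite groups.
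\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{invariant random subgroup} (IRS) of a locally compact group is a conjugation-invariant Borel probability measure on the space of its closed subgroups \cite{AGV}. Such measures arise as the laws of stabilizers in probability-preserving actions, and one would like to know the ergodic ones. For a few inductive limit groups they are completely known. Vershik \cite{V12} listed them for the infinite symmetric group, and Thomas and Tucker-Drob \cite{TT} for inductive limits of alternating groups. Atar and Levit \cite{AL}, confirming a conjecture of Thomas, did so for the finitary groups $\SL(\infty,\F_q)$ and $\GL(\infty,\F_q)$. There, up to a condition on the determinant, the non-trivial ergodic IRS are the stabilizers of finitely many random vectors and covectors.

The asymptotic representation theory of $\GL(n,\F_q)$ is governed by a larger, non-discrete group: the group $\mathrm{GLB}$ of Vershik and Kerov \cite{VK,GKV}. Atar and Levit \cite[\S 1.3]{AL} propose the study of its invariant random subgroups as a further direction, and we know of no earlier result on them. For odd $q$ we obtain:

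(i) the classification of the ergodic IRS of $\mathrm{GLB}$ that act irreducibly;

(ii) more generally, the classification of the ergodic IRS that are not residually finite;

(iii) a construction showing that the residually finite ones are at least as numerous and as varied as the subgroups of direct sums of finite groups.

We do not give a list in the residually finite case, and we do not treat even $q$.

Throughout, $\F=\F_q$ with $q$ a power of an odd prime $p$. Let $V=\bigoplus_{i\ge1}\F e_i$, let $V_n$ be the span of $e_1,\dots,e_n$, and set
\[
G_n:=\{g\in\GL(V): gV_m=V_m\text{ for all }m\ge n\},\qquad G=\mathrm{GLB}:=\bigcup_nG_n .
\]
Each $G_n$ is profinite for the topology of pointwise convergence on $V$, and is declared open in $G$. The space $\Sub(G)$ of closed subgroups carries the compact Chabauty topology. We use the term IRS both for a measure and for a random subgroup with that law.

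\subsection{Classification of irreducible invariant random subgroups}

We consider forms of four \emph{types} $\tau$. The types $\alt$, $\sym$, $\her$ are the alternating, symmetric and Hermitian forms. The only form of type $\lin$ is $0$. The type $\her$ occurs only if $q$ is a square; then $c\mapsto\bar c$ is the involution of $\F$ and $\F_0$ is its fixed field. For the other types, $\bar c=c$ and $\F_0=\F$. The forms of type $\tau$ on $V$ make up a compact abelian group $\Forms_\tau$. Set
\[
\Lambda_\lin=\{1\},\quad\Lambda_\alt=\F^\times,\quad\Lambda_\sym=(\F^\times)^2,\quad\Lambda_\her=\F_0^\times .
\]

\begin{defn}
For a subgroup $\Lambda\le\Lambda_\tau$, let $\mu_{\tau,\Lambda}$ be the law of the group
\[
\{g\in G:\text{ for some }\lambda\in\Lambda,\ f(gx,gy)=\lambda f(x,y)\text{ for all }x,y\in V\},
\]
where $f$ is sampled from the Haar measure of $\Forms_\tau$.
\end{defn}

\begin{thm}\label{CT-irr}
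The map $(\tau,\Lambda)\mapsto\mu_{\tau,\Lambda}$ is a bijection onto the set of ergodic IRS of $G$ that almost surely act irreducibly on $V$.
\end{thm}

The type $\lin$ gives $G$ itself. The other types have no counterpart in \cite{AL}: these groups almost surely contain no finitary matrix except $1$. Indeed, a finitary similitude $g$ has $\lambda=1$ and satisfies $f(gx-x,e_j)=0$ for all large $j$, which forces $gx=x$.

\subsection{Classification of invariant random subgroups that are not residually finite}

Let $r\ge s\ge0$ be integers, with $s=0$ if $\tau=\lin$. Let $P_{r,s}\le\GL(r,\F)$ be the stabilizer of the coordinate subspace $\F^s\subset\F^r$. Define $\A_{\tau,r,s}\le P_{r,s}\times\F_0^\times$ as follows.
\begin{itemize}
\item If $s=0$, then $\A_{\tau,r,0}=\GL(r,\F)\times\Lambda_\tau$.
\item If $\tau=\alt$ and $s=1$, then $\A_{\tau,r,s}=P_{r,1}\times\F^\times$.
\item Otherwise $\A_{\tau,r,s}$ consists of the pairs $(a,c\bar c)$ such that $a$ acts on $\F^s$ as the scalar $c$.
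\end{itemize}
For $w\in\Hom(V,\F^r)$ put $U=\ker w$ and $U'=w^{-1}(\F^s)$.

\begin{defn}\label{def-main}
For $A\le\A_{\tau,r,s}$, let $H_A(w,f)$ be the group of all $g\in G$ such that, for some $(a,\lambda)\in A$,
\begin{equation}\label{eq-def}
wg=aw\quad\text{and}\quad f(gx,gy)=\lambda f(x,y)\ \text{ for all }x,y\in U'.
\end{equation}
Let $\mu_{\tau,r,s,A}$ be its law when $(w,f)$ is Haar distributed in the compact group $\Hom(V,\F^r)\times\Forms_\tau$.
\end{defn}

\begin{thm}\label{CT}
An ergodic IRS of $G$ either is almost surely residually finite or equals one of the measures $\mu_{\tau,r,s,A}$. Each $\mu_{\tau,r,s,A}$ is an ergodic IRS that is almost surely not residually finite. Two of them coincide if and only if they have the same $\tau,r,s$ and their groups $A$ are conjugate under $P_{r,s}$.
\end{thm}

\subsection{Residually finite invariant random subgroups}

The first alternative in Theorem \ref{CT} cannot be reduced to a countable list.

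\begin{prop}\label{prop-wild}
Let $A_1,A_2,\dots$ be finite groups. To every subgroup $S\le\bigoplus_iA_i$ one can assign a residually finite ergodic IRS of $G$ that determines $S$ up to isomorphism. In particular, $G$ has a continuum of ergodic IRS.
\end{prop}

\subsection{An outline of the argument}

We follow the scheme by which Bufetov and Qiu \cite{BQ} classified the ergodic measures on infinite matrices over local fields. It combines Vershik's ergodic method \cite{V74} with one observation: a bounded number of columns of a Haar random invertible matrix may be replaced by independent uniform vectors, with an error that is uniform in the object on which the matrix acts. Here the object is a finite linear group.

{\flushleft\it 1) Sampling.}
A closed subgroup $H$ is encoded by finite groups $H_m\le\GL(V_m)$. For an IRS, the groups $H_n$ with $n<m$ are obtained from $H_m$ by restriction along a uniformly random flag.

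{\flushleft\it 2) The effect of a few random covectors.}
If $H$ is not residually finite, these restrictions must not create new invariant subspaces of small codimension. We show that this excludes every class in Aschbacher's theorem except the classical groups. Through a bound of Liebeck, this step depends on the classification of finite simple groups. The idea of studying lattices and IRS through the subgroup structure of large finite groups appears, for permutation groups, in \cite{BCGM,TT,Z}.

{\flushleft\it 3) Orbital measures.}
At infinitely many levels, $H_m$ therefore preserves a form of large rank up to scalars. By the comparison of \cite{BQ}, the corners of this form are asymptotically Haar distributed. Passing to the limit identifies $H$.

\subsection{Organization of the paper}
In \S\ref{sec-pre} we collect the preliminaries. In \S\ref{sec-inv} we prove invariance and ergodicity of our measures, and in \S\ref{sec-unique} the uniqueness of their parameters. Step 2 is carried out in \S\ref{sec-flag} and applied to an IRS in \S\ref{sec-erg}. The classification is completed in \S\ref{sec-end}. Proposition \ref{prop-wild} is proved in \S\ref{sec-wild}.

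\section{Preliminaries}\label{sec-pre}

\subsection{Closed subgroups}

We regard $\GL(V_n)$ as the subgroup of $G_n$ that fixes all $e_j$ with $j>n$. Let $E$ be a finite-dimensional space, $\Gamma\le\GL(E)$, and $F=(F_j)$ a complete flag in $E$, with $\dim F_j=j$. Set
\[
\Gamma[F,n]:=\{\gamma|_{F_n}:\gamma\in\Gamma,\ \gamma F_j=F_j\text{ for all }j\ge n\}.
\]
For $H\in\Sub(G)$ set $H_n:=\{h|_{V_n}:h\in H\cap G_n\}$.

\begin{lem}\label{lem-levels}
\begin{itemize}
\item[(i)] For $n\le m$ and the standard flag $F=(V_j)$ of $V_m$, we have $H_n=H_m[F,n]$.
\item[(ii)] If $g\in G_n$ and $g|_{V_m}\in H_m$ for infinitely many $m$, then $g\in H$.
\item[(iii)] The map $H\mapsto H_n$ is locally constant on $\Sub(G)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is immediate. If $m\ge n$ and $h_m\in H\cap G_m$ agrees with $g$ on $V_m$, then $h_m\in G_n$ and $h_m\to g$; this gives (ii). The group $H_n$ records which fibres of $G_n\to\GL(V_n)$ meet $H$. The fibres are compact and open, which gives (iii).
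\end{proof}

\begin{rem}[Sampling]\label{rem-sampling}
The law of an IRS is unchanged under conjugation by an independent uniform element of $\GL(V_m)$. Hence we may treat the standard flag of $V_m$ as uniformly random and independent of $H_m$, and of any data chosen equivariantly from $H$. This remains true after conditioning on a $\GL(V_m)$-invariant event.
\end{rem}

\subsection{The core}

The \emph{core} of $H$ is the intersection of all $H$-invariant subspaces of finite codimension in $V$. It is a Borel function of $H$, because the subspaces of codimension at most $t$ form a compact subset of $\{0,1\}^V$ and invariance is a closed condition. If the core is zero, then $H$ is residually finite. The next lemma is a weak form of a theorem of Gnedin and Olshanski \cite{GO}.

\begin{lem}\label{lem-core}
The core of an ergodic IRS is either almost surely zero or almost surely of a fixed finite codimension.
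\end{lem}

\begin{proof}
The codimension of the core $U$ is constant by ergodicity. If it is infinite, the codimension $c_m$ of $U\cap V_m$ in $V_m$ tends to infinity. For $x\ne0$, sampling gives $\PP(x\in U)\le\E\,q^{-c_m}\to0$.
\end{proof}

\subsection{Finite classical groups}

Let $f$ be a non-degenerate form of type $\tau$ on a finite-dimensional space $E$; the zero form of type $\lin$ counts as non-degenerate. Let $\Omega=\Omega(f)$ be the group of isometries of determinant $1$ and, if $\tau=\sym$, of trivial spinor norm. Thus $\Omega=\SL(E)$ for $\tau=\lin$. If $f=f_1\perp f_2$, then $\Omega(f_1)\le\Omega(f)$. A group $\Gamma\le\GL(E)$ is \emph{classical} of type $\tau$ if it contains such an $\Omega$ as a normal subgroup.

There is $d_0$ such that the following standard facts hold when $\dim E\ge d_0$; see \cite{KL} for (C1), (C2) and \cite{JP} for (C3).
\begin{itemize}
\item[(C1)] $\Omega$ is quasisimple, and its additive span is $\End(E)$.
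\item[(C2)] A non-zero alternating, symmetric or Hermitian form preserved by $\Omega$ is a multiple of $f$. Hence the normalizer of $\Omega$ multiplies $f$ by scalars.
\item[(C3)] $H^1(\Omega,E)=H^1(\Omega,E^*)=0$. Here we use that $q$ is odd.
\end{itemize}
By (C1) and the three subgroups lemma, a normal subgroup of a classical group either contains $\Omega$ or consists of scalars.

Let $D_t$ be the fully deleted permutation module of the symmetric group $S_t$. It is the space of vectors in $\F^t$ with zero sum, taken modulo constants if $p\mid t$.

\begin{thm}[Aschbacher \cite{Asc}, Liebeck \cite{Lie}; see {\cite[Theorems 1.2.1 and 5.2.4]{KL}}]\label{thm-asch}
Let $\Gamma\le\GL(E)$ be irreducible, with $d=\dim E$ sufficiently large. Then $\Gamma$ is classical, or one of the following holds.
\begin{itemize}
\item[(1)] $\Gamma$ permutes the summands of a decomposition $E=E_1\oplus\dots\oplus E_t$ with $t\ge2$ and all $E_i\neq0$.
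\item[(2)] $\Gamma$ normalizes a subfield $\F'\supsetneq\F$ of $\End(E)$.
\item[(3)] $\Gamma\le\GL(E_1)\otimes\GL(E_2)$, where $E=E_1\otimes E_2$ and $\dim E_i\ge2$.
\item[(4)] $\Gamma$ is defined, modulo scalars, over a proper subfield of $\F$.
\item[(5)] $|\Gamma|\le q^{4d}$.
\item[(6)] $E=D_t$ and $\Gamma\le\F^\times S_t$.
\end{itemize}
\end{thm}

Case (5) collects the normalizers of groups of symplectic type, the tensor-induced groups, and the almost simple groups other than those in (6).

\section{Invariance and ergodicity}\label{sec-inv}

\begin{prop}\label{prop-erg}
The Haar measure of $\Hom(V,\F^r)\times\Forms_\tau$ is $G$-invariant, and is ergodic under $\bigcup_n\GL(V_n)$. Each $\mu_{\tau,r,s,A}$ is an ergodic IRS.
\end{prop}

\begin{proof}
The group $G$ acts by automorphisms, so it preserves the Haar measure. An invariant event is approximated by an event that depends only on the restriction of $(w,f)$ to some $V_n$. Exchanging $e_i$ with $e_{n+i}$ for $i\le n$ turns the latter into an independent event. So an invariant event is independent of itself.

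The group $H_A(w,f)$ is closed and depends equivariantly on $(w,f)$. The dependence is Borel, since the pairs for which $H_A(w,f)$ meets a given compact set form a closed set.
\end{proof}

Write $U_j=U\cap V_j$ and $U'_j=U'\cap V_j$. A level $j$ is \emph{regular} for $(w,f)$ if $w(V_j)=\F^r$ and $f$ is non-degenerate on $U_j$.

Let $\tau\ne\lin$ and let $j$ be regular. The orthogonal complement of $U_j$ in $U'_{j+1}$ is $C_j\oplus\F u_j$. Here $C_j\subset U'_j$, and $u_j\in U_{j+1}$ has $e_{j+1}$-coordinate $1$. Identifying $C_j$ with $\F^s$ by means of $w$, we obtain from $f$ a form $\phi_j$ on $\F^s\oplus\F$.

\begin{lem}\label{lem-generic}
Almost surely there are infinitely many regular levels. If $\tau\neq\lin$, every form of type $\tau$ on $\F^s\oplus\F$ equals $\phi_j$ for infinitely many of them.
\end{lem}

\begin{proof}
The map $w$ is almost surely onto. A uniform form on a finite space, of even dimension if $\tau=\alt$, is non-degenerate with probability at least $1/2$. Given $w$ and the values of $f$ on $U_j\times U'_{j+1}$, with $j$ regular, the form $\phi_j$ is uniform. So each event in question has probability bounded below for infinitely many $j$, and it occurs infinitely often with positive probability. Occurring infinitely often is invariant under every $\GL(V_n)$, and Proposition \ref{prop-erg} applies.
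\end{proof}

We call $(w,f)$ \emph{generic} if it satisfies Lemma \ref{lem-generic}. For a regular level $j$ put
\[
I_j:=\{\gamma\in\GL(V_j):w\gamma=w,\ \gamma\text{ preserves }f\text{ on }U'_j\},
\]
and let $M_j$ consist of those $\gamma\in I_j$ with $\gamma|_{U_j}\in\Omega(f|_{U_j})$.

Let $m\ge j$ and $\tau\ne\lin$. Then $V_m=V_j\oplus D$, where $D$ is the orthogonal complement of $U_j$ in $U_m$. For $\gamma\in I_j$ set
\begin{equation}\label{eq-ext}
\tilde\gamma:=\gamma\oplus1_D .
\end{equation}
The image of $\tilde\gamma-1$ lies in $U_j$, which is orthogonal to $D$. So $\tilde\gamma$ preserves $w$, the form $f$ on $U'_m$, and every subspace containing $U_j$. If $m$ is regular and $\gamma\in M_j$, then $\tilde\gamma\in M_m$.

\begin{lem}\label{lem-closure}
Let $(w,f)$ be generic. If $H\in\Sub(G)$ satisfies $H_j\supset M_j$ for all regular $j$, then $H\supset H_{\{1\}}(w,f)$.
\end{lem}

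\begin{proof}
By Lemma \ref{lem-levels}(ii) it suffices to show that $I_j\subset H_j$ for regular $j$. Let $\gamma\in I_j$. If $\tau=\alt$, then $I_j=M_j$. If $\tau=\lin$, extend $\gamma$ to $V_{j+1}$ by multiplying a vector of $U_{j+1}\setminus V_j$ by $(\det\gamma)^{-1}$. The extension lies in $M_{j+1}$, so $\gamma\in H_j$.

Let $\tau$ be $\sym$ or $\her$. Choose regular levels $j\le i_1<i_2$ such that, for $i=i_1,i_2$, the vector $u_i$ is orthogonal to $U'_i$ and $f(u_i,u_i)\neq0$. If $\tau=\sym$, we also arrange that these two values lie in different square classes. The level $m=i_2+1$ is regular.

For $i=i_1,i_2$, let $\psi_i$ be a functional on $V_m$ that vanishes on $V_i$ and equals $f(\cdot,u_i)/f(u_i,u_i)$ on $U'_m$. If $\zeta\bar\zeta=1$, the map
\[
\rho_i(x)=x+(\zeta-1)\psi_i(x)u_i
\]
lies in $I_m$, is the identity on $V_i$, and preserves the standard flag. The classes of these maps generate the isometry group of $U_m$ modulo $\Omega$. So $\tilde\gamma\rho_{i_1}\rho_{i_2}\in M_m\subset H_m$ for suitable values of the two parameters $\zeta$. This element preserves $V_j,\dots,V_m$ and restricts to $\gamma$.
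\end{proof}

\section{Uniqueness of parametrization}\label{sec-unique}

In this section $(w,f)$ is generic. If $g\in G$ satisfies \eqref{eq-def} for some $(a,\lambda)\in P_{r,s}\times\F_0^\times$, with $\lambda=1$ when $\tau=\lin$, then this pair is unique. We denote it by $\theta(g)$. The map $\theta$ is a homomorphism with kernel $H_{\{1\}}(w,f)$.

\begin{lem}\label{lem-image}
The image of $\theta$ is $\A_{\tau,r,s}$.
\end{lem}

\begin{proof}
Let $\theta(g)=(a,\lambda)$ and $\tau\ne\lin$. For all large regular $j$, the map $g$ preserves $C_j$ and $\F u_j$, and multiplies $\phi_j$ by $\lambda$. The pairing of $u_j$ with $C_j$ runs through all functionals on $\F^s$. So each of them is an eigenvector of $a|_{\F^s}$, and $a$ acts on $\F^s$ as a scalar $c$. If $\F^s$ carries a non-zero form of type $\tau$, then $\lambda=c\bar c$. If $\tau=\sym$, infinitely many regular $U_j$ have odd dimension, and taking determinants shows that $\lambda$ is a square. Thus $\theta(g)\in\A_{\tau,r,s}$.

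Conversely, let $\sigma:\F^r\to V$ be a linear section of $w$. If $a$ is the identity on $\F^s$, then $\theta(1+\sigma(a-1)w)=(a,1)$. For $\tau\ne\lin$, the scalars give the pairs $(c,c\bar c)$. It remains to realize $(1,\lambda)$ when $\tau=\alt$ and $s\le1$.

Write $U'=U\oplus\F v$, with $v=0$ if $s=0$. The space $U$ is the orthogonal sum of finite-dimensional blocks cut out by the regular levels. Apply the symplectic Gram--Schmidt process in each block. We get a symplectic basis $(x_i,y_i)$ of $U$ such that each $U_j$ is spanned by basis vectors, and contains $x_i$ whenever it contains $y_i$. The plane spanned by $x_i,y_i$ has an automorphism of determinant $\lambda$ that preserves $\F x_i$ and multiplies the functional $f(v,\cdot)$ by $\lambda$. Take the direct sum of these automorphisms, and extend it by the identity on $v$ and on a complement of $U'$.
\end{proof}

\begin{prop}\label{prop-unique}
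The group $H=H_A(w,f)$ is not residually finite, acts irreducibly on $U$, and has core $U$. It determines $\tau$, $r$, $s$ and the $P_{r,s}$-conjugacy class of $A$.
\end{prop}

\begin{proof}
Fix a complement $C'$ of $U'$ in $V$. For regular $j$, let $\Omega_j$ act as $\Omega(f|_{U_j})$ on $U_j$, and trivially on $C'$ and on the orthogonal complement of $U_j$ in $U'$. If $\tau=\lin$, use instead the complement of $U_j$ given by a fixed basis of $U$ adapted to the flag. These groups form an increasing chain in $H$. By (C1), their union has no proper subgroup of finite index and is irreducible on $U$. An invariant subspace of finite codimension meets $U$, and hence contains it. This proves the first sentence, and shows that $H$ determines $U$ and $r$.

A form on $U$ that $H$ multiplies by scalars is preserved by the perfect groups $\Omega_j$. By (C2), $H$ determines $\tau$, and determines $f|_U$ up to a factor.

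For $\tau\ne\lin$, the elements of $H$ that are trivial on $U$ and on $V/U$ are exactly those of $1+\Hom(V/U',U)$, since $f$ is non-degenerate on $U$. So $H$ determines $U'$ and $s$. Hence it determines $\theta|_H$ up to conjugation by $P_{r,s}$, and $\theta(H)=A$ by Lemma \ref{lem-image}.
\end{proof}

Conversely, conjugate groups $A$ give the same measure, because $w\mapsto bw$ preserves the Haar measure for $b\in P_{r,s}$.

\section{Restriction along a random flag}\label{sec-flag}

For $\Gamma\le\GL(E)$, let $\delta(\Gamma)$ be the least codimension of a proper invariant subspace of $E$. Equivalently, it is the least dimension of a non-zero invariant subspace of $E^*$. It can only decrease on passing to a subgroup. Below, $F$ is a uniformly random complete flag of $E$.

For $n\le j\le\dim E$ we have
\begin{equation}\label{eq-descent}
\PP\big(\delta(\Gamma[F,n])\le t\big)\ge(1-q^{-n})\,\PP\big(\delta(\Gamma[F,j])\le t\big).
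\end{equation}
Indeed, if $K\subsetneq F_j$ is invariant, then so is $K\cap F_n$. Given $F_j,F_{j+1},\dots$, the subspace $F_n$ lies in $K$ with probability at most $q^{-n}$.

\subsection{Robust sequences}

\begin{defn}
A sequence of random groups $\Gamma_\nu\le\GL(E_\nu)$ is \emph{robust} if $\dim E_\nu\to\infty$ in probability and, for every $t$,
\[
\lim_{n\to\infty}\limsup_{\nu\to\infty}\PP\big(\delta(\Gamma_\nu[F,n])\le t\big)=0 .
\]
Here the flag $F$ is sampled independently, given $(\Gamma_\nu,E_\nu)$.
\end{defn}

\begin{lem}\label{lem-perm}
If $(\Gamma_\nu)$ is robust, then $\delta(\Gamma_\nu)\to\infty$ in probability. Robustness is preserved by each of the following operations:
\begin{itemize}
\item[(i)] passing to a subsequence or to overgroups, or conditioning on events of probability bounded below;
\item[(ii)] passing to $\Gamma_\nu[F',m_\nu]$, where $m_\nu\to\infty$ in probability and $F'$ is a uniform flag sampled after $m_\nu$;
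\item[(iii)] passing to the action on a non-zero quotient module $E_\nu/K_\nu$.
\end{itemize}
\end{lem}

\begin{proof}
The first assertion is \eqref{eq-descent} with $j=\dim E_\nu$. Part (i) is clear. For (ii), a uniform flag of $F'_{m_\nu}$ completes $(F'_j)_{j\ge m_\nu}$ to a uniform flag of $E_\nu$.

For (iii), we have $\dim E_\nu/K_\nu\ge\delta(\Gamma_\nu)\to\infty$. So, for fixed $n$, we have $F_n\cap K_\nu=0$ with probability tending to $1$. The images of the $F_j$ form a uniform flag $\bar F$ of the quotient. When $F_n\cap K_\nu=0$, the projection identifies $\Gamma_\nu[F,n]$ with a subgroup of $\bar\Gamma_\nu[\bar F,n]$, where $\bar\Gamma_\nu$ is the induced group.
\end{proof}

\begin{lem}\label{lem-size}
If $(\Gamma_\nu)$ is robust, then $\log|\Gamma_\nu|/\dim E_\nu\to\infty$ in probability.
\end{lem}

\begin{proof}
Let $\Gamma$ act in dimension $d\ge2n$, and suppose that $\PP(\delta(\Gamma[F,n])\le t)<1/4$. By \eqref{eq-descent}, for some flag $F$ at least $d/4$ indices $j\in(d/2,d]$ satisfy $\delta(\Gamma[F,j])>t$.

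For such $j$, the $\Gamma[F,j]$-orbit of the hyperplane $F_{j-1}$ has more than $t$ elements, because the corresponding lines span an invariant subspace of $F_j^*$. Hence $|\Gamma[F,j]|\ge t\,|\Gamma[F,j-1]|$, and so $|\Gamma|\ge t^{d/4}$. By robustness and Markov's inequality, this applies to $\Gamma_\nu$ with probability tending to $1$, for every $t$.
\end{proof}

\subsection{Robust sequences of irreducible groups}

We shall repeatedly use the following consequence of Lemma \ref{lem-perm}.

\medskip
\noindent$(*)$ \emph{Let $(\Gamma_\nu)$ be robust and let $\varphi\in E_\nu^*\setminus\{0\}$ be uniform. Suppose that, with probability bounded below, we are given a subspace $S\supsetneq\F\varphi$ of $E_\nu^*$ that is invariant under the stabilizer of $\F\varphi$. Then $(S/\F\varphi)^*$ is a quotient of $\ker\varphi$, and the groups induced on it form a robust sequence.}

\begin{lem}\label{lem-sym}
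No sequence of groups $\F^\times S_t$ acting on $D_t$ is robust.
\end{lem}

\begin{proof}
In a robust sequence $t\to\infty$ in probability. Covectors on $D_t$ are functions on $\{1,\dots,t\}$ modulo constants, with zero sum if $p\mid t$. Let $d=\dim D_t$ and $F_{d-2}=\ker\varphi_1\cap\ker\varphi_2$. With probability tending to $1$, the pair $(\varphi_1,\varphi_2)$ takes all $q^2$ values.

The stabilizer of $F_{d-2}$ preserves the span of $1,\varphi_1,\varphi_2$, so it permutes the fibres of $(\varphi_1,\varphi_2)$. The covectors that are constant on the fibres give an invariant subspace of $F_{d-2}^*$. Its dimension lies between $q^2-4>0$ and $q^2$. This contradicts Lemma \ref{lem-perm}.
\end{proof}

\begin{lem}\label{lem-sum}
If $(\Gamma_\nu)$ is robust, then, with probability tending to $1$, no quotient module of $E_\nu$ is a direct sum of two or more non-zero subspaces permuted by $\Gamma_\nu$.
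\end{lem}

\begin{proof}
Otherwise, by Lemma \ref{lem-perm}, we may assume that $E_\nu$ itself is such a sum. Write $\varphi=\sum\varphi_i$ accordingly, and let $S$ be the span of the $\varphi_i$. With probability at least $(1-1/q)^2$, the number $t$ of non-zero $\varphi_i$ is at least $2$.

An element that multiplies $\varphi$ by $c$ acts on the non-zero $\varphi_i$ as $c$ times a permutation. So $(S/\F\varphi)^*$ is the zero-sum submodule of $\F^t$, and the induced group lies in $\F^\times S_t$. By $(*)$ we have $t\to\infty$, and the quotients $D_t$ give a robust sequence. This contradicts Lemma \ref{lem-sym}.
\end{proof}

\begin{prop}\label{prop-classical}
If $(\Gamma_\nu)$ is robust and each $\Gamma_\nu$ is irreducible, then $\Gamma_\nu$ is classical with probability tending to $1$.
\end{prop}

\begin{proof}
Otherwise we may assume that one of the six cases of Theorem \ref{thm-asch} always holds. Cases (1), (5) and (6) contradict Lemmas \ref{lem-sum}, \ref{lem-size} and \ref{lem-sym}. To the others we apply $(*)$.

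{\flushleft\bf Case (2).} Take $S=\F'\varphi$, of dimension $b=[\F':\F]\ge2$. The stabilizer of $\F\varphi$ acts on $S$ by maps $\alpha\varphi\mapsto c\,\sigma(\alpha)\varphi$, with $c\in\F^\times$ and $\sigma\in\mathrm{Gal}(\F'/\F)$. We get a robust sequence of groups of order at most $qb$ in dimension $b-1$, contradicting Lemma \ref{lem-size}.

{\flushleft\bf Case (3).} With probability tending to $1$, the tensor $\varphi\in E_1^*\otimes E_2^*$ has rank $\rho\ge2$. Take $S=S_1\otimes S_2$, where the $S_i\subset E_i^*$ are the minimal subspaces with $\varphi\in S_1\otimes S_2$. We get groups of order at most $q^{2\rho^2}$ in dimension $\rho^2-1$, again contradicting Lemma \ref{lem-size}.

{\flushleft\bf Case (4).} Take for $S$ the span of the Galois conjugates of $\varphi$. With probability tending to $1$, the line $\F\varphi$ is not defined over the subfield, and then $2\le\dim S\le[\F:\F_p]$. But a robust sequence has unbounded dimension.
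\end{proof}

\section{The ergodic method}\label{sec-erg}

In this section $H$ is an ergodic IRS whose core $U$ has finite codimension $r$. Put $U_m=U\cap V_m$, and let $H_m^\circ$ be the restriction of $H_m$ to $U_m$.

\subsection{Classical levels}

\begin{prop}\label{prop-robust}
The sequence $(H_m^\circ)$ is robust.
\end{prop}

\begin{proof}
We first show that $\PP(\delta(H_n^\circ)\le t)\to0$ for every $t$. Suppose that this probability exceeds $c>0$ for infinitely many $n$, and put $l=r+1$, so that $U_l\ne0$. On the event in question, choose uniformly a proper invariant subspace $K_n\subset U_n$ of codimension at most $t$. By sampling, $U_l\subset K_n$ has conditional probability at most $1/q$.

So, with probability at least $c/2$, there are infinitely many $n$ with such a $K_n$ not containing $U_l$. A limit point of these subspaces in $\{0,1\}^V$ is $H$-invariant, has codimension at most $t$ in $U$, and does not contain $U_l$. This contradicts the definition of the core.

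By sampling, the subspaces $U_j$, $j\le m$, form a uniform flag $F$ of $U_m$. If $V_{n+r}+U=V$ and $m\ge n+r$, then $F_n=U_{n+r}$ and $H^\circ_{n+r}\le H_m^\circ[F,n]$. Since $\PP(V_{n+r}+U=V)\to1$, the proposition follows.
\end{proof}

Fix $d_1\ge d_0$ such that, in dimension at least $d_1$, no group $\Omega$ has a non-trivial quotient of order at most $|\GL(r,\F)|$. Call $m$ a \emph{classical level} of $H$ if $V_m+U=V$, $\dim U_m\ge d_1$, and $H_m^\circ$ is classical.

\begin{prop}\label{prop-levels}
Almost surely, $H$ has infinitely many classical levels.
\end{prop}

\begin{proof}
Choose uniformly a maximal proper invariant subspace $K\subset U_m$. Put $T=U_m/K$ and $d=\dim T$. We say that an event is \emph{likely} if its probability tends to $1$ as $m\to\infty$.

By Lemma \ref{lem-perm} and Proposition \ref{prop-classical}, $d\to\infty$ in probability, and it is likely that $H_m^\circ$ induces a classical group on $T$. Let $\Omega$ be its normal subgroup. Let $N\trianglelefteq H_m^\circ$ consist of the elements that are trivial on $K$ and act on $T$ through $\Omega$.

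{\flushleft\bf Claim 1:} It is likely that $N$ maps onto $\Omega$.

If it does not, the pointwise stabilizer of $K$ acts on $T$ by scalars. Let $F$ be a uniform flag of $U_m$. With probability at least $\prod_{i\ge1}(1-q^{-i})>1/2$, we have $F_d\oplus K=U_m$. In that case the stabilizer of $(F_j)_{j\ge d}$ preserves the complete flag $(F_j\cap K)_{j\ge d}$ of $K$. It follows that $H_m^\circ[F,d]$ is solvable.

So, if the claim fails, Lemma \ref{lem-perm} yields a robust sequence of solvable groups. Their irreducible quotient modules contradict Proposition \ref{prop-classical}.

{\flushleft\bf Claim 2:} It is likely that $N\supset1+\Hom(T,K)$.

The kernel of $N\to\Omega$ corresponds to an $\Omega$-invariant additive subgroup of $\Hom(T,K)$. By (C1), it is $1+\Hom(T,K_0)$ for a subspace $K_0\subset K$, and $K_0$ is $H_m^\circ$-invariant. On $U_m/K_0$ the group $N$ acts through $\Omega$. By (C3),
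\[
U_m/K_0=K/K_0\oplus T',
\]
where $T'\cong T$ is spanned by the vectors $\gamma x-x$ with $\gamma\in N$. Both summands are $H_m^\circ$-invariant. By Lemma \ref{lem-sum}, it is likely that $K_0=K$.

\medskip
Assume that both claims hold, that $V_m+U=V$, and that $d\ge d_1$. By sampling, with conditional probability more than $1/2$ we have $V_{d+r}\oplus K=V_m$. Then $Y=U_{d+r}$ is a complement of $K$ in $U_m$, and we identify it with $T$.

Let $S\le H_m$ consist of the elements that preserve $Y$ and restrict on $U_m$ to an element of $N$. By Claim 2, $S$ maps onto $\Omega$. It acts trivially on $U_m/Y$. So its image in $\GL(V_m/Y)$ has an abelian normal subgroup of index at most $|\GL(r,\F)|$. Therefore the kernel $S_0$ of the action on $V_m/Y$ still maps onto $\Omega$.

The group $S_0$ preserves every subspace containing $Y$, and in particular $V_{d+r},\dots,V_m$. Hence $H^\circ_{d+r}\supset\Omega$. The group $H^\circ_{d+r}$ also lies in the group induced by $H_m^\circ$ on $T$, so it normalizes $\Omega$. Thus $d+r$ is a classical level.

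It follows that, for every $n$, there is a classical level beyond $n$ with probability at least $1/2$. The event that there are infinitely many classical levels is $G$-invariant, so it has probability $1$.
\end{proof}

\subsection{Asymptotics of orbital measures}

The next lemma is a finite-field counterpart of the uniform asymptotics for orbital integrals in \cite{BQ}, and is proved by the same comparison.

\begin{lem}\label{lem-orbital}
Let $w:V_m\to\F^r$ be onto. Let $f$ be a form of type $\tau$ on $V_m$, of rank at least $\rho$ unless $\tau=\lin$. Let $\gamma\in\GL(V_m)$ be uniform and $n\le m$. For every non-trivial character $\chi$ of the group of pairs $(w,f)$ on $V_n$,
\[
\Big|\E\,\chi\big((w\gamma,\,f(\gamma\cdot,\gamma\cdot))|_{V_n}\big)\Big|\le q^{-\rho/2}+2q^{n-m}.
\]
\end{lem}

\begin{proof}
The vectors $y_i=\gamma e_i$, $i\le n$, are independent uniform vectors conditioned on being linearly independent. The excluded event has probability at most $q^{n-m}$. So, at a cost of $2q^{n-m}$, we may drop the conditioning. The character is $e^{2\pi\sqrt{-1}\,Q/p}$, where
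\[
Q=\sum_i\ell_i(w(y_i))+\sum_{i\le j}\ell_{ij}(f(y_i,y_j)).
\]
Here the $\ell_i$ and $\ell_{ij}$ are $\F_p$-linear functionals, not all zero, on the sets of possible values.

If all $\ell_{ij}$ vanish, the expectation is $0$, since $w$ is onto. If some $\ell_{ii}\ne0$, restrict the quadratic part of $Q$ to the variable $y_i$. Otherwise restrict it to a pair $y_i,y_j$ with $\ell_{ij}\ne0$. In both cases we see that its rank over $\F_p$ is at least $\rho[\F:\F_p]$. The usual bound for Gauss sums gives $q^{-\rho/2}$.
\end{proof}

\section{The completion of the classification}\label{sec-end}

We keep the notation of \S\ref{sec-erg}.

\begin{lem}\label{lem-structure}
Let $m$ be a classical level, with normal subgroup $\Omega\trianglelefteq H_m^\circ$. There is a canonical $H_m$-invariant subspace $C\subset V_m$ with $C\cap U_m=0$ such that $H_m$ contains
\[
M:=\{\gamma\in\GL(V_m):\gamma\text{ is trivial on }C\text{ and on }V_m/U_m,\ \gamma|_{U_m}\in\Omega\}.
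\]
\end{lem}

\begin{proof}
Let $M'\trianglelefteq H_m$ consist of the elements that are trivial on $V_m/U_m$ and act on $U_m$ through $\Omega$. It maps onto $\Omega$, by the choice of $d_1$. By (C1), the kernel of this map is $1+\Hom(V_m/E',U_m)$ for an $H_m$-invariant subspace $E'\supset U_m$.

On $E'$ the group $M'$ acts through $\Omega$. By (C3), $E'=U_m\oplus C$, where $C$ is the space of $M'$-fixed vectors in $E'$. This space is $H_m$-invariant. Finally, $M'\subset M$, and the two groups have the same image and kernel in their action on $U_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CT}]
The last two assertions follow from Proposition \ref{prop-erg} and \S\ref{sec-unique}. Let $\mu$ be an ergodic IRS. If its core is zero, it is residually finite. By Lemma \ref{lem-core}, we may therefore assume that the core has finite codimension $r$.

Attach to each classical level its type $\tau$ and the number $s=\dim C$; if $\tau=\lin$, put $s=0$ instead. By Proposition \ref{prop-levels} and ergodicity, some fixed pair $(\tau,s)$ almost surely occurs at infinitely many levels.

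{\flushleft\bf Step 1: a coupling at a finite level.}
Let $m_N$ be the largest such level not exceeding $N$, or $0$ if there is none. Then $m_N\to\infty$ almost surely, and the event $\{m_N=m\}$ is $\GL(V_m)$-invariant. On this event, for $m>0$, choose uniformly a pair $(w,f)$ on $V_m$ subject to the following conditions:
\begin{itemize}
\item $w:V_m\to\F^r$ has kernel $U_m$;
\item if $\tau\ne\lin$, then $w(C)=\F^s$, the restriction of $f$ to $U_m\oplus C$ has radical $C$, and $\Omega(f|_{U_m})=\Omega$.
\end{itemize}
Extend $w$ and $f$ by zero on the vectors $e_j$ with $j>m$. If $m_N=0$, take $(w,f)=0$. Conditionally on $\{m_N=m\}$, the law of $(H,w,f)$ is $\GL(V_m)$-invariant.

Fix $n$. We claim that the following two properties hold with probability tending to $1$ as $N\to\infty$.
\begin{itemize}
\item[(a)] Every element of $H_n$ satisfies \eqref{eq-def} on $V_n$, for some $(a,\lambda)\in P_{r,s}\times\F_0^\times$.
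\item[(b)] If $n$ is regular for $(w,f)$, then $H_n\supset M_n$.
\end{itemize}
Let $m=m_N\ge n$. The group $H_m$ preserves $U_m$ and $C$, and by (C2) it multiplies $f|_{U_m}$ by scalars. This gives (a).

For (b), let $\gamma\in M_n$. If $\tau\neq\lin$, the extension $\tilde\gamma\in M_m$ of \eqref{eq-ext} preserves the radical $C$ and is trivial modulo $U_m$. So it fixes $C$ pointwise, and lies in $M$.

If $\tau=\lin$, then $V_n\cap C=0$ with probability tending to $1$, by sampling and because $\dim C\le r$. In that case $\gamma-1:V_n\to U_n$ extends to a map $X:V_m\to U_n$ that vanishes on $C$, and $\tilde\gamma:=1+X$ lies in $M$.

In both cases $\tilde\gamma\in H_m$ preserves $V_n,\dots,V_m$. So $\gamma\in H_n$.

{\flushleft\bf Step 2: passage to the limit.}
Let $\eta$ be a weak limit point, as $N\to\infty$, of the laws of $(H,w,f)$ on the compact space
\[
\Sub(G)\times\Hom(V,\F^r)\times\Forms_\tau .
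\]
It is invariant under every $\GL(V_n)$, and its first marginal is $\mu$. By Lemma \ref{lem-orbital} with $\rho=m_N-r$, the law of $(w,f)$ under $\eta$ is the Haar measure. From now on $U$ and $U'$ are defined from $w$, as in Definition \ref{def-main}.

By Lemma \ref{lem-levels}(iii), properties (a) and (b) define clopen sets. So they hold $\eta$-almost surely for all $n$. By (a), the homomorphism $\theta$ is defined on $H$. By (b) and Lemma \ref{lem-closure}, $H$ contains the kernel of $\theta$. Hence $H=H_A(w,f)$ with $A=\theta(H)$, and $A\le\A_{\tau,r,s}$ by Lemma \ref{lem-image}.

The random group $A$ takes finitely many values and is invariant under every $\GL(V_n)$. Conditionally on its value, the law of $(w,f)$ is invariant and absolutely continuous with respect to the Haar measure. By Proposition \ref{prop-erg}, it equals the Haar measure. Thus $\mu$ is a finite convex combination of measures $\mu_{\tau,r,s,A}$. Being ergodic, it is one of them.
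\end{proof}

\begin{proof}[Proof of Theorem \ref{CT-irr}]
An irreducible subgroup has core $V$, so the preceding proof applies with $r=0$. The measures with $r=0$ are the $\mu_{\tau,\Lambda}$. They are irreducible and pairwise distinct by Proposition \ref{prop-unique}.
\end{proof}

\section{Proof of Proposition \ref{prop-wild}}\label{sec-wild}

Let $X_i=Y_i\oplus Y_i$, where $Y_i$ is a sum of $l_i\ge1$ copies of the regular representation of $A_i$ over $\F$. The eigenspaces in $X_i$ of a non-trivial element of $A_i$ have codimension at least $l_i$. So we can choose $l_i$ such that a uniform complete flag of $X_i$ has trivial stabilizer in $A_i$ with probability at least $1-2^{-i}$.

Let $w_i\in\Hom(V,X_i)$ be independent and Haar distributed. Put $K_0=V$ and $K_i=K_{i-1}\cap\ker w_i$. Almost surely $\bigcap_iK_i=0$, and $w_i$ identifies $K_{i-1}/K_i$ with $X_i$. Let $L$ be the closed group of all $g\in G$ that preserve every $K_i$ and act on each $X_i$ by an element $a_i(g)\in A_i$.

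The images of the subspaces $V_j\cap K_{i-1}$ form a uniform flag of $X_i$. By the Borel--Cantelli lemma, its stabilizer in $A_i$ is trivial for all large $i$. Every $g\in L\cap G_n$ preserves this flag as soon as $V_n\cap K_{i-1}=0$. Therefore $a=(a_i)$ is a continuous homomorphism from $L$ to the discrete group $\bigoplus_iA_i$. It is onto: if $\sigma:X_i\to K_{i-1}$ is a linear section of $w_i$ and $b\in A_i$, then $1+\sigma(b-1)w_i$ is mapped to $b$.

The closed subgroup $H=a^{-1}(S)$ depends measurably and equivariantly on $(w_i)$. As in Proposition \ref{prop-erg}, its law is an ergodic IRS. Its core is zero, so it is residually finite.

It remains to recover $S$ from $H$. The group $H$ contains $1+\Hom(V/K_i,K_i)$ for every $i$. So a non-zero invariant subspace that lies in $K_{i-1}$ but not in $K_i$ contains $K_i$. If it differs from $K_{i-1}$, it cannot be comparable with the preimages of both $Y_i\oplus0$ and $0\oplus Y_i$. Hence the $K_i$ are exactly the non-zero invariant subspaces that are comparable with all invariant subspaces. The group $S$ is the image of $H$ in $\prod_i\GL(K_{i-1}/K_i)$.

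Taking for $S$ the sum of the cyclic groups $\mathbb Z/\ell\mathbb Z$ over an arbitrary set of primes $\ell$, we obtain a continuum of distinct measures. \qed

\end{document}
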